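\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\UU}{\mathcal U}
\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\Sch}{\mathcal S}
\newcommand{\AAA}{\mathcal A}
\DeclareMathOperator{\unc}{unc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Iterated unconditional sums of operators]
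{Iterated unconditional sums of operators and the Daugavet property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Banach space with the Daugavet property that is a
$1$-unconditional sum of subspaces with unconditional bases. This solves a
problem of Kadets, Kalton and Werner. We also study the operators on $L_1$ that
arise from compact operators by repeated pointwise unconditional summation. The
process can take $\omega_1$ steps, it never produces an operator fixing a copy
of $\ell_2$, and it produces every Dunford--Pettis operator into a $C(K)$-space
in two steps. For range spaces of cotype~$2$ we obtain a characterisation of the
Dunford--Pettis operators.
\end{abstract}

\maketitle

\section{Introduction}

Pe{\l}czy\'nski \cite{Pel} proved that no Banach space with an unconditional
basis contains a copy of $L_1=L_1[0,1]$. A geometric reason was found by Kadets,
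Shvidkoy, Sirotkin and Werner \cite{KSSW}. A Banach space $E$ has the
\emph{Daugavet property} if the Daugavet equation
\[
\|\Id+T\|=1+\|T\|
\]
holds for all rank-one operators $T$ on $E$; the basic examples are $L_1$ and
$C[0,1]$. It is shown in \cite{KSSW} that an isomorphic embedding of such a
space is never the sum of a pointwise unconditionally convergent series of
compact operators.

Kadets, Kalton and Werner \cite{KKW} asked what happens when the summation is
repeated. We use their notation and continue it through the countable ordinals.
As usual, $\LL(E,X)$ and $\KK(E,X)$ are the spaces of bounded and of compact
operators.

\begin{definition}
For a linear subspace $\UU\subset\LL(E,X)$, let $\unc(\UU)$ consist of the sums
of all pointwise unconditionally convergent series with terms in $\UU$. Put
\[
\UU_0(E,X)=\KK(E,X),\qquad \UU_{\alpha+1}(E,X)=\unc(\UU_\alpha(E,X)),
\]
take unions at limit ordinals, and write $\MM(E,X)=\UU_{\omega_1}(E,X)$.
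\end{definition}

These classes are linear spaces, they increase with $\alpha$, and they are stable
under composition with bounded operators on either side. The class $\MM$ is the
smallest one that contains the compact operators and is closed under pointwise
unconditional sums.

The main theorem of \cite{KKW} implies that $\MM(L_1,X)$ contains no embedding,
and the same holds for $C[0,1]$ by \cite{BKSSW}. So for the two model spaces the
obstruction survives any number of iterations. Both proofs depend on the
particular space, and \cite[Question~(4)]{KKW} asks whether a space with the
Daugavet property can have its identity in $\unc(\dots(\unc(\KK)))$.

Our main result, Theorem~\ref{main}, is that this can happen, and that two
summations suffice. \emph{There is a Banach space with the Daugavet property and
a monotone basis which splits into unconditional subsequences whose closed spans
form a $1$-unconditional decomposition.} The subsequences have suppression
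constant~$1$. Thus the theorem of \cite{KSSW} does not extend by even one step,
and the results of \cite{KKW} and \cite{BKSSW} are not consequences of the
Daugavet property. In fact every countable successor ordinal $\ge2$ is the
exact number of summations needed for the identity of some space with the
Daugavet property (Corollary~\ref{ranks}).

The example is built in Section~2 by successive finite-dimensional extensions.
This method goes back to Bourgain and Rosenthal \cite{BR} and was adapted to the
Daugavet property by Kadets and Werner \cite{KW}. The closest relative of our
extension step is a recent lemma of Hamad \cite[Lemma~2.1]{Ham1}, which produces
vectors satisfying \eqref{ext} below without regard to unconditional structure.
The new point is that two levels of unconditionality can be kept throughout the
construction. Another related result is due to L\~oo and Perreau \cite{LP}, who
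found a convex set with Daugavet-like geometry in a space with an unconditional
basis.

The remaining sections concern the other four questions of \cite{KKW}. In
Section~3 we answer Question~(5), on unconditional sums of narrow operators,
affirmatively for separable spaces. Sections~4 and~5 treat Questions~(1)
and~(2), which ask for descriptions of $\UU_1(L_1,X)$ and $\MM(L_1,X)$. We
strengthen the non-embedding theorem of \cite{KKW} by showing that an operator
in $\MM(L_1,X)$ is not bounded below on any copy of $\ell_2$
(Theorem~\ref{singular}), and we prove that the classes $\UU_\alpha(L_1,C[0,1])$
are all different. Proposition~\ref{first} describes $\UU_1(L_1,X)$ for all $X$,
and $\MM(L_1,X)$ when $X$ does not contain $c_0$. We then show that every
Dunford--Pettis operator from $L_1$ into a $C(K)$-space lies in $\UU_2$
(Theorem~\ref{dp}). Consequently an operator from $L_1$ into a space of
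cotype~$2$ belongs to $\MM$ after an enlargement of the range space if and only
if it is Dunford--Pettis. For arbitrary range spaces we do not obtain an exact
description of $\MM(L_1,X)$. Finally, Remark~\ref{james} shows that the
non-embedding theorem has no analogue for the James space, which is the subject
of Question~(3).

All Banach spaces are real, and $\mu$ denotes Lebesgue measure. Given a
pointwise unconditionally convergent series $\sum T_n$ and $A\subset\N$, we write
$T_A=\sum_{n\in A}T_n$.

\section{A Daugavet space with two levels of unconditionality}

Fix a separable Banach space $E\neq\{0\}$. The main example has $E=\R$; the
general case has the same proof and will be used in Section~4.

We consider spaces $F=E\oplus\R^n$ with coordinates $0,1,\dots,n$, where the
coordinate $0$ takes its values in $E$. For $A\subset\{0,\dots,n\}$ let $P_A$ be
the corresponding coordinate projection. Suppose that $\{0,\dots,n\}$ is
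partitioned into sets $N_1,\dots,N_J$, called \emph{rows}, and put
$Q_j=P_{N_j}$. Let $\DD(F)$ be the set of all operators of the following two
types:
\begin{align}
&\Bigl(\sum_{j=1}^J\theta_jQ_j\Bigr)P_{\{0,\dots,k\}}
 &&(\theta_j=\pm1,\ 0\le k\le n),\label{type1}\\
&\pm P_A &&(A\subset N_j\text{ for some }j).\label{type2}
\end{align}
This is a finite commutative semigroup containing the identity.

\begin{definition}
The space $F$, with its rows and a complete norm extending the norm of $E$, is
\emph{admissible} if every member of $\DD(F)$ is a contraction. An admissible
space $G=E\oplus\R^{n'}$, $n'\ge n$, is an \emph{extension} of $F$ if it induces
the given norm on $F$ and each of the coordinates $0,\dots,n$ keeps its row
number.
\end{definition}

\begin{lemma}\label{extension}
Let $F$ be admissible, $y\in B_F$ and $m\in\N$. Then there are an admissible
extension $G$ of $F$ and vectors $z_1,\dots,z_m\in B_G$ such that
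\begin{equation}\label{ext}
\Bigl\|y-\frac1m\sum_{i=1}^m z_i\Bigr\|\le\frac2m,\qquad
\|x+z_i\|=\|x\|+1\quad(x\in F,\ 1\le i\le m).
\end{equation}
\end{lemma}

\begin{proof}
Let $F=E\oplus\R^n$ have $J$ rows. To obtain $G$, append unit vectors $e_{i,j}$,
$1\le i\le m$, $1\le j\le J+1$, in lexicographic order, and place $e_{i,j}$ in
row~$j$. Thus all old rows grow and one new row is created. Put
\[
z_i=y+\sum_{j=1}^{J+1}e_{i,j},\qquad
w=\frac12\sum_{i=1}^m\sum_{j=1}^{J+1}e_{i,j},
\]
and let $B$ be the absolutely convex hull of
\begin{equation}\label{gen}
B_F\ \cup\ \{Sz_i: S\in\DD(G),\ i\le m\}\ \cup\ \{Sw: S\in\DD(G)\}.
\end{equation}
The set $B$ is bounded in the product topology and contains $B_F$ and every
$e_{i,j}$. Hence its Minkowski functional is a complete norm on $G$. Each
$S\in\DD(G)$ acts on $F$ as a member of $\DD(F)$, so $S(B)\subset B$. The
projection $P_{\{0,\dots,n\}}$ sends $Sz_i$ to $Sy\in B_F$ and $Sw$ to~$0$.
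Therefore it maps $B$ onto $B_F$, and the new norm extends the old one. So $G$ is
an admissible extension of $F$. The first assertion in \eqref{ext} follows from
$\frac1m\sum_i z_i-y=\frac2m w$.

For the second one fix $x\in F$ and $i$, and choose $\varphi\in B_{F^*}$ with
$\varphi(x)=\|x\|$. Put $t_j=\varphi(Q_jy)$ for $j\le J$. Since the operators
\eqref{type1} are contractions on~$F$,
\begin{equation}\label{tj}
\sum_{j=1}^J|t_j|\le1.
\end{equation}
Extend $\varphi$ to a functional $\psi$ on $G$ by
\[
\psi(e_{i,j})=-t_j\quad(j\le J),\qquad \psi(e_{i,J+1})=1,\qquad
\psi(e_{i',j})=0\quad(i'\ne i).
\]
Then $\psi$ vanishes on the component of $z_i$ in each old row, and
$\psi(z_i)=1$. We check that $|\psi|\le1$ on the set \eqref{gen}.

This is clear on $B_F$. For $i'\ne i$ we have
$|\psi(Sz_{i'})|=|\varphi(Sy)|\le1$, and \eqref{tj} gives
$|\psi(Sw)|\le\frac12(\sum_j|t_j|+1)\le1$. Only the vectors $Sz_i$ are left.

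Let $S$ be of type \eqref{type1}. If $k\le n$, then $Sz_i=Sy\in B_F$. Otherwise
$P_{\{0,\dots,k\}}z_i=y+\sum_{j\le r}e_{i,j}$ for some $0\le r\le J+1$, and
\[
\psi(Sz_i)=
\begin{cases}
\sum_{r<j\le J}\theta_jt_j&\text{if }r\le J,\\
\theta_{J+1}&\text{if }r=J+1.
\end{cases}
\]
By \eqref{tj} this has modulus at most $1$.

Now let $A$ be a subset of the $j$th row $N_j$ of $G$. If $j=J+1$, then
$\psi(P_Az_i)$ is $0$ or $1$. If $j\le J$ and $A$ omits the coordinate of
$e_{i,j}$, then $\psi(P_Az_i)=\varphi(P_Ay)$. If $j\le J$ and $A$ contains that
coordinate, then
\[
\psi(P_Az_i)=\varphi(P_Ay)-\varphi(Q_jy)=-\varphi(P_{N_j\setminus A}\,y).
\]
Both $P_Ay$ and $P_{N_j\setminus A}\,y$ lie in $B_F$, so $|\psi(P_Az_i)|\le1$ in
all cases.

Thus $\|\psi\|\le1$ and $\|x+z_i\|\ge\psi(x+z_i)=\|x\|+1$. The reverse inequality
holds because $z_i\in B$.
\end{proof}

Iterating the lemma gives the main result.

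\begin{thm}\label{main}
There are a Banach space $X$ with the Daugavet property, a monotone basis
$(e_n)_{n\ge0}$ of $X$ and a partition of the index set into sets
$N_1,N_2,\dots$ such that
\begin{enumerate}
\item[(a)] the spaces $X_j=\overline{\operatorname{lin}}\{e_n:n\in N_j\}$ form a
$1$-unconditional Schauder decomposition of $X$;
\item[(b)] for each $j$, $(e_n)_{n\in N_j}$ is an unconditional basis of $X_j$
with suppression constant~$1$.
\end{enumerate}
In particular, $\Id\in\unc(\unc(\KK(X,X)))$.
\end{thm}

\begin{proof}
Start with $F_0=E$, which has one coordinate and one row. Obtain $F_{s+1}$ from
$F_s$ by applying Lemma~\ref{extension} with $m=s+1$ and a vector
$y_s\in B_{F_s}$. As soon as $F_s$ has been constructed, fix a countable dense
subset of $B_{F_s}$. By the usual diagonal enumeration we arrange that each
member of each of these sets occurs infinitely often in the sequence $(y_s)$.
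Let $X$ be the completion of $\bigcup_sF_s$.

To verify the Daugavet property, let $Tz=x^*(z)x$ with $\|x^*\|=1$ and $x\in X$,
and let $\eps>0$. Choose $s$ such that $x^*(y_s)>1-\eps$, $2/(s+1)<\eps$ and
$\|x-x'\|<\eps$ for some $x'\in F_s$. By the first part of \eqref{ext}, one of
the vectors $z_i$ added at this step satisfies $x^*(z_i)>1-2\eps$. By the second
part,
\[
\|z_i+Tz_i\|\ge\|z_i+x'\|-\eps-2\eps\|x\|\ge1+\|x\|-2\eps-2\eps\|x\|.
\]
Hence $\|\Id+T\|=1+\|T\|$.

Let $N_j$ be the union of the $j$th rows of the spaces $F_s$. By admissibility,
the initial projections $P_{\{0,\dots,k\}}$, the changes of sign of whole rows,
and the projections $P_A$ with $A$ contained in one row are contractions on
$\bigcup_sF_s$. They extend to contractions on $X$. As the finitely supported
vectors are dense, for $E=\R$ these three families give the monotone basis, (a)
and (b), respectively. By (b) each row projection $Q_j$ belongs to
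$\unc(\KK(X,X))$, and by (a) $\Id=\sum_jQ_j$ pointwise unconditionally.
\end{proof}

For general $E$ the last paragraph applies to the coordinates $n\ge1$, and we
obtain the following with $P=P_{\{0\}}$.

\begin{cor}\label{general}
For every separable Banach space $E$ there are a separable space $X\supset E$
with the Daugavet property and a contractive projection $P$ of $X$ onto $E$ such
that $\Id-P\in\UU_2(X,X)$.
\end{cor}

\begin{rem}
Theorem~\ref{main} is optimal in two respects. One summation is not enough, by
\cite{KSSW}. Also, in the presence of (a) none of the bases in (b) can be
$1$-unconditional. For if one of them were, then $Q_j(B_X)=B_{X_j}$ would be
slicely countably determined \cite[Theorem~3.1]{KMMW}. On a space with the
Daugavet property, an operator mapping the unit ball onto such a set satisfies
the Daugavet equation \cite[Section~5]{AKMMS}. This would give
$\|\Id-Q_j\|=2$, whereas (a) gives $\|\Id-Q_j\|=1$.
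\end{rem}

\section{Unconditionally convergent series of narrow operators}

Let $E$ have the Daugavet property. For $S\in\LL(E,X)$, unit vectors $x,y\in E$
and $\eps>0$ put
\[
D(S,x,y,\eps)=\{z\in B_E:\ \|x+z\|>2-\eps,\ \|S(y-z)\|<\eps\}.
\]
The operator $S$ is \emph{narrow} if each of these sets meets every slice of
$B_E$ that contains $y$; see \cite{KSW} and \cite[Section~5]{AKMMS}. By the
Hahn--Banach theorem this means that $y\in\overline{\conv}\,D(S,x,y,\eps)$ for
all $x,y,\eps$.

Narrow operators on $E$ satisfy the Daugavet equation \cite{KSW}. So the
projection $Q_1$ in Theorem~\ref{main} is a pointwise unconditional sum of
rank-one operators that is not narrow. Question~(5) of \cite{KKW} asks whether
unconditional sums preserve narrowness when finite sums do. For separable spaces
a category argument shows that they do.

\begin{prop}
Let $E$ be a separable space with the Daugavet property, and let $T=\sum T_n$
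converge pointwise unconditionally in $\LL(E,X)$. If $T_A$ is narrow for every
finite set $A$, then there is $A\subset\N$ such that $T_A$ and
$T_{\N\setminus A}$ are both narrow. In particular, if the narrow operators from
$E$ to $X$ form a linear space, then this space is closed under pointwise
unconditional sums.
\end{prop}

\begin{proof}
For each $v\in E$ the map $A\mapsto T_Av$ is continuous on the Cantor space
$2^{\N}$. Hence the set
\[
\mathcal G(x,y,\eps)=\{A\subset\N:\ \dist(y,\conv D(T_A,x,y,\eps))<\eps\}
\]
is open, membership being witnessed by finitely many strict inequalities. It
contains all finite sets, so it is dense. Let $\mathcal G$ be the intersection of
the sets $\mathcal G(x',y',1/k)$, where $k\in\N$ and $x',y'$ run through a
countable dense subset of the unit sphere.

If $A\in\mathcal G$, then $T_A$ is narrow. Indeed, given $x,y,\eps$, take
$k>(2+\|T_A\|)/\eps$ and $x',y'$ within $1/k$ of $x,y$. Then
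$D(T_A,x',y',1/k)\subset D(T_A,x,y,\eps)$, so the distance from $y$ to the convex
hull of the latter set is at most $2/k$. Now let $k\to\infty$.

Since $\mathcal G$ is a dense $G_\delta$ and complementation is a homeomorphism
of $2^{\N}$, Baire's theorem gives $A\in\mathcal G$ with
$\N\setminus A\in\mathcal G$.
\end{proof}

\section{Iterated sums on $L_1$ and Hilbertian subspaces}

In this section we attach to each class $\UU_\alpha(L_1,X)$ a smallness property
that depends on $\alpha$. It is expressed by the Schreier families of Alspach and
Argyros \cite{AA}. Each of them contains the empty set. Apart from that,
$\Sch_0$ consists of the singletons in $\N$, and $\Sch_{\alpha+1}$ consists of
the unions of successive sets $F_1<\dots<F_k$ from $\Sch_\alpha$ with
$k\le\min F_1$. For a countable limit ordinal $\alpha$ one fixes
$\alpha_n\uparrow\alpha$ and lets $F\in\Sch_\alpha$ if $F\in\Sch_{\alpha_n}$ for
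some $n\le\min F$. The family $\Sch_\alpha$ is closed under passing to subsets
and compact in $2^{\N}$, and its Cantor--Bendixson derivative of order
$\omega^\alpha$ is $\{\emptyset\}$.

Below, $a=(a_n)$ is a finitely supported scalar sequence, and $\EE_\theta$ is the
average over all choices of signs $\theta_n=\pm1$.

\begin{definition}
A sequence $(u_n)$ in $L_4$ is \emph{Rademacher-like} if there is a constant $C$
such that $\|\sum a_nu_n\|_{4}\le C\|a\|_2$ for all $a$.
\end{definition}

Since $L_4$ has type~$2$ and an unconditional basis, a gliding hump argument
shows that every weakly null sequence in $L_4$ has a Rademacher-like subsequence.

\begin{lemma}\label{schreier}
Let $\alpha<\omega_1$, $T\in\UU_\alpha(L_1,X)$, and let $(u_n)$ be
Rademacher-like. For all $\eps>0$ and $n_0\in\N$ there is a sequence $a$ with
$\|a\|_2=1$, $\supp a\in\Sch_\alpha$ and $\min\supp a\ge n_0$ such that
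\[
\Bigl\|T\Bigl(\sum_n\theta_na_nu_n\Bigr)\Bigr\|<\eps
\qquad\text{for all signs }\theta_n.
\]
\end{lemma}

\begin{proof}
We use induction on $\alpha$. For $\alpha=0$ we have $\|Tu_n\|\to0$, because
$(u_n)$ is weakly null and $T$ is compact. If $\alpha$ is a limit ordinal, then
$T\in\UU_{\alpha_n}$ for some $n$, and we apply the induction hypothesis with
$\max\{n,n_0\}$ in place of $n_0$.

Suppose that the lemma holds for $\alpha$ and that $T=\sum T_j$ pointwise
unconditionally, with $T_j\in\UU_\alpha$. By uniform boundedness, all finite sums
$\sum\pm T_j$ have norm at most some $M$. For $x^*\in B_{X^*}$ it follows that
$\sum_j|T_j^*x^*|\le M$ almost everywhere. Therefore, for disjoint sets
$I_1,\dots,I_k\subset\N$ and arbitrary $g_1,\dots,g_k\in L_1$,
\begin{equation}\label{max}
\Bigl\|\sum_{i=1}^kT_{I_i}g_i\Bigr\|
\le\sup_{x^*\in B_{X^*}}\sum_{i=1}^k\sum_{j\in I_i}\int|g_i|\,|T_j^*x^*|\,d\mu
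\le M\int\max_{i\le k}|g_i|\,d\mu.
\end{equation}

Fix $k$ with $MCk^{-1/4}<\eps/2$, where $C$ is the constant of $(u_n)$. We choose
unit vectors $a^1,\dots,a^k\in\ell_2$, with successive supports in $\Sch_\alpha$
lying beyond $\max\{k,n_0\}$, and integers $0=j_0<j_1<\dots<j_k$ such that the
functions $g_i=\sum_n\theta_na^i_nu_n$ satisfy
\[
\|T_{[1,j_{i-1}]}\,g_i\|<\frac{\eps}{4k},\qquad
\|T_{(j_i,\infty)}\,g_i\|<\frac{\eps}{4k}
\]
for all signs. Here $a^i$ comes from the induction hypothesis for the operator
$T_{[1,j_{i-1}]}\in\UU_\alpha$. Then $j_i$ exists because there are only finitely
many possibilities for~$g_i$.

The vector $a=k^{-1/2}\sum_ia^i$ has norm one and support in $\Sch_{\alpha+1}$.
Applying \eqref{max} with $I_i=(j_{i-1},j_i]$ we get
\[
\Bigl\|T\Bigl(k^{-1/2}\sum_{i=1}^k g_i\Bigr)\Bigr\|
\le\frac\eps2+Mk^{-1/2}\Bigl(\sum_{i=1}^k\|g_i\|_4^4\Bigr)^{1/4}
\le\frac\eps2+MCk^{-1/4}<\eps.\qedhere
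\]
\end{proof}

To pass to arbitrary copies of $\ell_2$ we need a truncation lemma. It is in the
spirit of the description of $\ell_2$-sequences in $L_1$ by limit random measures
\cite{BT}; we give a direct proof.

\begin{lemma}\label{trunc}
Suppose that $(f_n)\subset L_1$ satisfies $\|\sum a_nf_n\|_1\le C\|a\|_2$ for
all~$a$. For every $\delta>0$ there are a subsequence $(f_{n_i})$ and a
Rademacher-like sequence $(u_i)$ such that
\begin{equation}\label{close}
\EE_\theta\Bigl\|\sum_i\theta_ia_i(f_{n_i}-u_i)\Bigr\|_1\le4\delta\|a\|_2
\qquad\text{for all }a.
\end{equation}
\end{lemma}

\begin{proof}
The sequence $(f_n)$ is weakly null, hence uniformly integrable. After passing to
a subsequence we may assume that for every $m\in\N$
\[
f_n\chi_{\{|f_n|\le m\}}\to v_m,\qquad f_n^2\chi_{\{|f_n|\le m\}}\to w_m
\]
weakly in $L_2$. By Khintchine's inequality,
$\int(\sum a_n^2f_n^2)^{1/2}d\mu\le\sqrt2\,C\|a\|_2$. By Mazur's theorem, $w_m$
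is an almost everywhere limit of convex combinations of the functions
$f_n^2\chi_{\{|f_n|\le m\}}$, so Fatou's lemma gives
$\int w_m^{1/2}d\mu\le\sqrt2\,C$. The $w_m$ thus increase to a function $w$ with
$w^{1/2}\in L_1$.

Fix $\lambda\in\N$ and integers $m_i>\lambda$ such that for all $n$
\[
\int(w-w_\lambda)^{1/2}d\mu<\delta,\qquad
\|f_n\chi_{\{|f_n|>\lambda\}}\|_1\le\delta,\qquad
\|f_n\chi_{\{|f_n|>m_i\}}\|_1\le2^{-i}\delta.
\]
Since $f_n\chi_{\{|f_n|>\lambda\}}\to-v_\lambda$ weakly in $L_1$, we have
$\|v_\lambda\|_1\le\delta$. Put $\rho=\delta+(w-w_\lambda)^{1/2}$. Then
$\int\rho\,d\mu\le2\delta$ and $1/\rho$ is bounded, so for every $i$
\[
\lim_n\int\frac{f_n^2\chi_{\{\lambda<|f_n|\le m_i\}}}{\rho}\,d\mu
=\int\frac{w_{m_i}-w_\lambda}{\rho}\,d\mu<\delta.
\]
Choose $n_1<n_2<\dots$ such that
$h_i=f_{n_i}\chi_{\{\lambda<|f_{n_i}|\le m_i\}}$ satisfies
$\int h_i^2/\rho\,d\mu<\delta$. The Cauchy--Schwarz inequality yields
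\[
\EE_\theta\Bigl\|\sum_i\theta_ia_ih_i\Bigr\|_1
\le\Bigl(\int\rho\,d\mu\Bigr)^{1/2}
\Bigl(\sum_ia_i^2\int\frac{h_i^2}{\rho}\,d\mu\Bigr)^{1/2}
\le\sqrt2\,\delta\|a\|_2.
\]
Let $u_i=f_{n_i}\chi_{\{|f_{n_i}|\le\lambda\}}-v_\lambda$. In the decomposition
\[
f_{n_i}-u_i=v_\lambda+h_i+f_{n_i}\chi_{\{|f_{n_i}|>m_i\}}
\]
the first and the last term each contribute at most $\delta\|a\|_2$ to the left
side of \eqref{close}. This proves \eqref{close}, an estimate that is inherited
by subsequences. Finally, $(u_i)$ is uniformly bounded and weakly null in $L_2$,
hence in $L_4$, so it has a Rademacher-like subsequence.
\end{proof}

An operator is \emph{Dunford--Pettis} if it maps weakly null sequences to norm
null sequences. By uniform integrability, an operator on $L_1$ is
Dunford--Pettis exactly when its restriction to $L_\infty$ is compact;
see~\cite{Bou}.

\begin{thm}\label{singular}
Let $X$ be a Banach space and $T\in\MM(L_1,X)$.
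\begin{enumerate}
\item[(a)] $T$ is not bounded below on any subspace isomorphic to $\ell_2$.
\item[(b)] If the closure of $T(L_1)$ has cotype~$2$, then $T$ is
Dunford--Pettis.
\end{enumerate}
In particular, these conclusions hold for every operator from $L_1$ into a space
with an unconditional basis.
\end{thm}

\begin{proof}
By Lemma~\ref{schreier}, no Rademacher-like sequence satisfies
\begin{equation}\label{lower}
\EE_\theta\Bigl\|\sum_n\theta_na_nTu_n\Bigr\|\ge c\|a\|_2\qquad\text{for all }a
\end{equation}
with a constant $c>0$.

(a) Suppose that both $(f_n)$ and $(Tf_n)$ are equivalent to the unit vector
basis of $\ell_2$. Then Lemma~\ref{trunc} with a small $\delta$ gives a
Rademacher-like sequence satisfying \eqref{lower}.

(b) If $T$ is not compact on $L_\infty$, there is a uniformly bounded weakly null
sequence $(u_n)$ with $\inf_n\|Tu_n\|>0$. A subsequence is Rademacher-like, and
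the cotype~$2$ inequality gives \eqref{lower}.
\end{proof}

It was shown in \cite[Theorem~3.3]{KKW} that $\UU_1(X,X)\ne\UU_2(X,X)$ for a
suitable space $X$. Lemma~\ref{schreier} separates all the levels, already for
operators on $L_1$.

\begin{thm}\label{hierarchy}
Let $\alpha<\omega_1$ and $X=C[0,\omega^{\omega^\alpha}]$. Then
$\Id_X\in\UU_{\alpha+1}(X,X)$, and there is $T\in\LL(L_1,X)$ such that
$JT\notin\UU_\alpha(L_1,Z)$ for every isomorphic embedding $J\colon X\to Z$. In
particular,
\[
\UU_\alpha(L_1,X)\ne\UU_{\alpha+1}(L_1,X)=\LL(L_1,X).
\]
\end{thm}

\begin{proof}
We prove the first assertion by induction. For $\alpha=0$ the space $X$ is
isomorphic to $c_0$. For $\alpha>0$, cutting the ordinal interval along a cofinal
sequence shows that the hyperplane of functions vanishing at
$\omega^{\omega^\alpha}$ is a $c_0$-sum of spaces $C[0,\xi_n]$ with
$\xi_n<\omega^{\omega^\alpha}$. By the Bessaga--Pe{\l}czy\'nski classification
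\cite{BP}, each summand is finite-dimensional or isomorphic to
$C[0,\omega^{\omega^\beta}]$ for some $\beta<\alpha$. So the projection onto each
summand belongs to $\UU_\alpha$, and $\Id_X\in\UU_{\alpha+1}$.

For the second assertion consider
\[
K=\{b\in\ell_2:\ \|b\|_2\le1,\ \supp b\in\Sch_\alpha,\
b_n\in4^{-n}\mathbb Z\text{ for all }n\}
\]
with the topology of coordinatewise convergence. This is a countable closed
subset of a product of finite sets. The map $\supp\colon K\to\Sch_\alpha$ is
continuous and has finite fibres, so it sends each derived set of $K$ into the
corresponding derived set of $\Sch_\alpha$. Hence
$K^{(\omega^\alpha)}\subset\{0\}$. By the Mazurkiewicz--Sierpi\'nski theorem, $K$
is homeomorphic to $[0,\xi]$ for some $\xi\le\omega^{\omega^\alpha}$, and $C(K)$
embeds isometrically into $X$.

Let $(r_n)$ be the Rademacher functions. For $b\in K$ we use the classical
imaginary Riesz product
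\[
\varphi_b=\operatorname{Im}\prod_n(1+\mathrm ib_nr_n),\qquad
|\varphi_b|\le\prod_n(1+b_n^2)^{1/2}\le\sqrt e.
\]
Put $(Tf)(b)=\int f\varphi_b\,d\mu$. If $f$ is a Walsh polynomial, then $Tf$ is a
polynomial in finitely many coordinates of $b$. By density $T$ is a bounded
operator from $L_1$ into $C(K)$. Moreover, $(Tr_n)(b)=b_n$.

Let $\|a\|_2=1$ and $\supp a\in\Sch_\alpha$. Rounding each $a_n$ towards zero to
a multiple of $4^{-n}$ gives $b\in K$ with $\|a-b\|_2\le1/3$. Thus
\[
\Bigl\|T\Bigl(\sum_na_nr_n\Bigr)\Bigr\|\ge\sum_na_nb_n\ge\frac23,
\]
and $JT\notin\UU_\alpha$ by Lemma~\ref{schreier}.
\end{proof}

\begin{cor}\label{ranks}
{\rm(a)} The classes $\UU_\alpha(L_1,C[0,1])$, $\alpha\le\omega_1$, are pairwise
different.

{\rm(b)} For every $1\le\alpha<\omega_1$ there is a separable Banach space $X$
with the Daugavet property such that
$\Id\in\UU_{\alpha+1}(X,X)\setminus\UU_\alpha(X,X)$.
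\end{cor}

\begin{proof}
For (a) take $Z=C[0,1]$ in Theorem~\ref{hierarchy}. For (b) apply
Corollary~\ref{general} to $E=C[0,\omega^{\omega^\alpha}]$. Both $P$ and $\Id-P$
lie in $\UU_{\alpha+1}$, while some operator from $L_1$ into $X$ does not lie in
$\UU_\alpha$.
\end{proof}

\section{Representable and Dunford--Pettis operators}

We now look for sufficient conditions. An operator $T\colon L_1\to X$ is
\emph{representable} if $Tf=\int fg\,d\mu$ for a bounded strongly measurable
$g\colon[0,1]\to X$. In this case $\|T\|=\|g\|_\infty$, and every compact
operator is representable \cite[Chapter~III]{DU}. The first level can be
described by standard arguments; the use of convex blocks below is familiar from
the theory of unconditional approximation properties, cf.~\cite{CK}.

\begin{prop}\label{first}
An operator $T\colon L_1\to X$ belongs to $\UU_1(L_1,X)$ if and only if there are
strongly measurable functions $g_n\colon[0,1]\to X$ and a constant $C$ such that
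for every $x^*\in B_{X^*}$
\begin{equation}\label{density}
\sum_n|x^*(g_n(t))|\le C\ \text{ for all }t,\qquad
T^*x^*=\sum_nx^*\circ g_n\ \text{ a.e.}
\end{equation}
If $X$ does not contain $c_0$, for instance if $X=L_1$, then
$\MM(L_1,X)=\UU_1(L_1,X)$ is the space of representable operators.
\end{prop}

\begin{proof}
Let $T$ be a pointwise unconditional sum of representable operators with
densities $g_n$. The countably many finite sums $\sum\pm g_n$ have a common
essential bound. After redefining the $g_n$ on a null set we obtain
\eqref{density}.

Conversely, assume \eqref{density}. Outside a null set, write
$g_n=\sum_{k\ge0}h_{n,k}$ with countably valued measurable functions satisfying
$\sum_{k\ge1}\sup_t\|h_{n,k}(t)\|\le2^{-n}$, and split each $h_{n,k}$ according
to its level sets. At the cost of increasing $C$ by $2$, we may thus assume that
$g_n=\chi_{A_n}x_n$. The operators $T_n$ with these densities have rank at most
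one and satisfy $\|\sum c_nT_n\|\le C\max|c_n|$. By dominated convergence, their
partial sums tend to $T$ in the weak operator topology.

Let $(f_i)$ be dense in $L_1$. Mazur's theorem provides successive convex
combinations $V_k$ of the partial sums with $\|V_kf_i-Tf_i\|\le2^{-k}$ for
$i\le k$. Put $V_0=0$. The coefficient of $T_n$ in $V_k$ lies in $[0,1]$ and is
nondecreasing in $k$, so all finite sums $\sum\pm(V_k-V_{k-1})$ have norm at
most~$C$. The series $\sum(V_k-V_{k-1})f$ converges absolutely to $Tf$ for
$f=f_i$, and hence unconditionally to $Tf$ for every $f$. So $T\in\UU_1$.

In particular, representable operators belong to $\UU_1$. If $X$ does not contain
$c_0$, the weakly unconditionally Cauchy series $\sum g_n(t)$ in \eqref{density}
converges for every~$t$, and its sum represents $T$. By the first paragraph, the
representable operators are then closed under pointwise unconditional sums.
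\end{proof}

When the range is a $C(K)$-space, the second level contains all Dunford--Pettis
operators. The idea of the proof is to split the measure space according to the
last time at which a rapidly convergent martingale makes a large jump.

\begin{thm}\label{dp}
Let $K$ be a compact Hausdorff space and let $T\colon L_1\to C(K)$ be a
Dunford--Pettis operator with $\|T\|\le1$. Then there are operators $T_{k,n}$ of
rank at most one such that
\[
T=\sum_kT_k,\qquad T_k=\sum_nT_{k,n},
\]
where all series converge pointwise unconditionally, $\|\sum_k\pm T_k\|\le1$ and
$\|\sum_n\pm T_{k,n}\|\le3$. In particular, $T\in\UU_2(L_1,C(K))$.
\end{thm}

\begin{proof}
For $s\in K$ let $\varphi(s)=T^*\delta_s\in B_{L_\infty}$. Since $T$ is compact
on $L_\infty$, Schauder's theorem shows that these functions form a relatively
compact subset of $L_1$. So there are increasing finite dyadic algebras $\AAA_k$
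such that the conditional expectations
$\varphi_k(s)=\EE(\varphi(s)\mid\AAA_k)$ satisfy
\[
\|\varphi(s)-\varphi_k(s)\|_1\le\tfrac12\,4^{-k}\qquad(s\in K,\ k\ge1).
\]
The value of $\varphi_k(s)$ on an atom $A$ of $\AAA_k$ is $(T\chi_A)(s)/\mu(A)$,
which is continuous in~$s$. From now on we suppress $s$; all estimates are
uniform in $s$.

Put $b_0=1$ and $b_k=\min\{1,\,2^k|\varphi_{k+1}-\varphi_k|\}$ for $k\ge1$. Then
\begin{equation}\label{bk}
\|b_k\|_1\le2^{-k},\qquad(1-b_k)\,|\varphi_{k+1}-\varphi_k|\le2^{-k}
\qquad(k\ge1).
\end{equation}
For $1\le k\le l$ define
\[
c_{k,l}=b_{k-1}\prod_{k\le i<l}(1-b_i),\qquad c_k=\lim_{l\to\infty}c_{k,l}.
\]
By telescoping, $\sum_{k=1}^Nc_k=\prod_{i\ge N}(1-b_i)\ge1-\sum_{i\ge N}b_i$.
Hence
\begin{equation}\label{ck}
c_k\ge0,\qquad\sum_kc_k=1\ \text{ a.e.},\qquad\|c_k\|_1\le2^{1-k}.
\end{equation}
Let $\psi_{k,k}=c_{k,k}\varphi_k$, and for $l\ge k$ let
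\begin{align*}
\psi_{k,l+1}&=c_{k,l+1}\varphi_{l+1}-c_{k,l}\varphi_l\\
&=c_{k,l+1}(\varphi_{l+1}-\varphi_l)-(c_{k,l}-c_{k,l+1})\varphi_l.
\end{align*}
Since $c_{k,l+1}\le1-b_l$, we infer from \eqref{bk} that
\[
|\psi_{k,l+1}|\le2^{-l}+(c_{k,l}-c_{k,l+1})\le2^{-l}+b_l.
\]
Consequently,
\begin{equation}\label{psi}
\sum_{l\ge k}|\psi_{k,l}|\le3,\qquad\|\psi_{k,l+1}\|_1\le2^{1-l},\qquad
\sum_{l\ge k}\psi_{k,l}=c_k\varphi\ \text{ a.e.}
\end{equation}

The function $\psi_{k,l}$ is $\AAA_l$-measurable, and its value on each atom $A$
of $\AAA_l$ is continuous in $s$. So
\[
(T_{k,l,A}f)(s)=\int_Af\,\psi_{k,l}(s)\,d\mu
\]
defines an operator from $L_1$ into $C(K)$ of rank at most one. Fix $k$. Every
finite sum over pairs $(l,A)$ with $l\ge L\ge k$ satisfies
\[
\Bigl\|\sum\pm T_{k,l,A}f\Bigr\|
\le\sup_{s\in K}\int|f|\sum_{l\ge L}|\psi_{k,l}(s)|\,d\mu.
\]
By \eqref{psi} the inner sum on the right is bounded by $3$ and tends to zero in
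$L_1$, uniformly in $s$. So the right side is at most $3\|f\|_1$ and tends to
zero as $L\to\infty$. Thus $\sum_{l,A}T_{k,l,A}$ converges pointwise
unconditionally, with the required bound, to the operator
$T_k\colon L_1\to C(K)$ given by
\[
(T_kf)(s)=\int f\,c_k(s)\varphi(s)\,d\mu.
\]
The same argument, with \eqref{ck} in place of \eqref{psi}, shows that
$\sum_kT_k$ converges pointwise unconditionally to $T$ and that
$\|\sum_k\pm T_k\|\le1$.
\end{proof}

Combining this with Theorem~\ref{singular} gives the announced characterisation.

\begin{cor}
Let $X$ have cotype~$2$; for example, let $X=L_1$. For $T\in\LL(L_1,X)$ the
following are equivalent.
\begin{enumerate}
\item[(i)] $T$ is Dunford--Pettis.
\item[(ii)] $JT\in\UU_2(L_1,C(K))$ for every isomorphic embedding $J$ of $X$ into
a $C(K)$-space.
\item[(iii)] $JT\in\MM(L_1,Z)$ for some isomorphic embedding $J$ of $X$ into some
Banach space $Z$.
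\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{dp} gives (i)$\Rightarrow$(ii). Every Banach space embeds into a
$C(K)$-space, so (ii)$\Rightarrow$(iii). Theorem~\ref{singular}(b) gives
(iii)$\Rightarrow$(i).
\end{proof}

\begin{cor}\label{measure}
Let $E$ be a closed subspace of $L_1$ whose unit ball is relatively compact for
convergence in measure, and let $0<\eps<1$. Then $E$ embeds with distortion at
most $(1-\eps)^{-1}$ into a space with a $1$-unconditional decomposition into
subspaces with unconditional bases.
\end{cor}

\begin{proof}
For $f\in B_E$ put $\varphi_f=\max\{-1,\min\{1,f/\eps\}\}$, so that
$\int f\varphi_f\,d\mu\ge\|f\|_1-\eps$. The closure $K$ of
$\{\varphi_f:f\in B_E\}$ in $L_1$ is compact. Define $T\colon L_1\to C(K)$ by
$(Tf)(\varphi)=\int f\varphi\,d\mu$. Then $\|T\|\le1$, and
$\|Tf\|\ge(1-\eps)\|f\|_1$ on~$E$. By the Arzel\`a--Ascoli theorem $T$ is compact
on $L_\infty$, so Theorem~\ref{dp} applies.

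Write the nonzero operators $T_{k,n}$ as $f^*_{k,n}\otimes x_{k,n}$. Let $Z_k$ be
the completion of the finitely supported sequences under
$\|a\|_{Z_k}=\max_\pm\|\sum_n\pm a_nx_{k,n}\|$. It has an unconditional basis.
We have $T_k=B_kA_k$, where $A_kf=(f^*_{k,n}(f))_n$ and $B_ka=\sum_na_nx_{k,n}$;
here $\|A_k\|\le3$ and $\|B_k\|\le1$. Let $Z$ be the completion of the algebraic
direct sum of the $Z_k$ under
\[
\|(z_k)\|=\max\Bigl\{\max_\pm\Bigl\|\sum_k\pm B_kz_k\Bigr\|,\
\max_k\frac{\|z_k\|_{Z_k}}{3k}\Bigr\}.
\]
The spaces $Z_k$, equivalently renormed, form a $1$-unconditional decomposition
of~$Z$. The series $Af=\sum_kA_kf$ converges in $Z$, and
$\|Tf\|\le\|Af\|\le\|f\|_1$.
\end{proof}

Kadets and Werner \cite{KW} constructed a subspace of $L_1$ with the Daugavet
property that satisfies the hypothesis of Corollary~\ref{measure}. The
corresponding operator $T$ is bounded below on it, so $T\notin\UU_1$ by
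\cite{KSSW}. Hence two summations are needed in Theorem~\ref{dp}. Moreover, Hamad
\cite[Corollary~1.2]{Ham2} has recently shown that a separable space containing a
space with the Daugavet property can be renormed to have it. Together with
Corollary~\ref{measure}, this gives a second example of a space with the Daugavet
property whose identity lies in $\UU_2$, without the isometric conclusions of
Theorem~\ref{main}.

\begin{rem}\label{james}
The James space also has an embedding in $\UU_2$. It consists of the null
sequences $x$ for which
\[
\|x\|=\sup_{p_1<\dots<p_m}\Bigl(\sum_{i<m}|x_{p_i}-x_{p_{i+1}}|^2\Bigr)^{1/2}
\]
is finite. Let $Y_j$ be the space of convergent sequences indexed by
$\{j+1,j+2,\dots\}$, and let $Y$ be the completion of the algebraic direct sum of
the $Y_j$ under
\[
\|(y_j)\|=\sup_{p_1<\dots<p_m}\Bigl(\sum_{i<m}|y_{p_i}(p_{i+1})|^2\Bigr)^{1/2}.
\]
The decomposition $(Y_j)$ is $1$-unconditional. Each $Y_j$ carries the supremum
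norm and is therefore isomorphic to $c_0$, so $\Id_Y\in\UU_2$. Put
$T_jx=(x_j-x_q)_{q>j}\in Y_j$. The James norm of the sequence
$(x_N,x_{N+1},\dots)$ tends to zero as $N\to\infty$, so $\sum_jT_jx$ converges
in~$Y$. The sum has norm $\|x\|$.
\end{rem}

\section{Questions}

(1) The class $\MM(L_1,C[0,1])$ contains the Dunford--Pettis operators, and its
members fix no copy of $\ell_2$. Is there an intrinsic description of it?

(2) Which subspaces of $L_1$ admit an isomorphic embedding that belongs
to~$\MM$? Does every subspace with the Schur property admit one?

(3) Let $E$ be a nonseparable space with the Daugavet property for which the
narrow operators from $E$ to $X$ form a linear space. Is this space closed under
pointwise unconditional sums?

\end{document}
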